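\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Gr}{\mathit{Gr}}

\begin{document}

\title{\textbf{Pruning Pairs and Clique-Star Trees:\\ A Short Proof of the Incremental Characterization\\ and Dynamic Recognition of Distance Hereditary Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gioan and Paul determined, in terms of the split tree, when adding a vertex to a connected \emph{distance hereditary graph} keeps it distance hereditary. They deduced a recognition algorithm that inserts or deletes a vertex of degree $d$ in time $O(d)$. We give a simpler proof of both results. The characterization is reduced to one condition: the new neighborhood is a union of frontiers at a single node of the tree. Its necessity follows by deleting a twin or a pendant vertex and applying induction. The only external ingredient is the Bandelt--Mulder construction of distance hereditary graphs. In the algorithm, one candidate node is selected and tested.
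\end{abstract}

\section{Introduction}

The \emph{distance hereditary graphs} of Howorka~\cite{How77} have two classical descriptions. The connected ones are built from an edge by adding twins and pendant vertices~\cite{BM86}. They are also the graphs that the \emph{split decomposition} of Cunningham~\cite{Cun82} breaks entirely into cliques and stars~\cite{HM90}. Gioan and Paul~\cite{GP12} represented this decomposition by a labelled tree, the \emph{split tree}, from which adjacency can be read.

Their main result concerns the addition of a vertex $x$, with an arbitrary neighborhood $S$, to a connected distance hereditary graph. Three conditions on the subtree spanned by $S$ decide whether the new graph is distance hereditary \cite[Theorem~3.4]{GP12}. These conditions lead to a \emph{vertex fully dynamic algorithm}, which maintains the split tree in time $O(d)$ per insertion or deletion of a vertex of degree $d$ \cite[Theorems~4.1 and~4.5]{GP12}. This extends the cograph algorithm of Corneil, Perl and Stewart~\cite{CPS85}, and the characterization has since been applied to kernelization~\cite{KK16}.

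The original proof takes a tree of the enlarged graph, removes $x$, and reduces what remains. It identifies the result with the old split tree by Cunningham's uniqueness theorem, and follows three kinds of nodes through the cases of the reduction. Gioan, Paul, Tedder and Corneil~\cite{GPTC14} later treated all connected graphs, again within Cunningham's theory, by classifying the possible configurations of \emph{perfect}, \emph{empty} and \emph{mixed} marker vertices. These are the two proofs known to us.

\medskip
Our proof never compares the trees of the two graphs. We show that $x$ can be added exactly when some node is an \emph{anchor}, meaning that $S$ is a union of frontiers at that node (Theorem~\ref{th:anchor}). The enlarged graph has a pair of twins, or a pendant vertex and its neighbor, that avoids $x$. These two vertices are adjacent to the same node of the old tree (Lemma~\ref{lem:siblings}). We delete one of them, and the anchor given by induction is still an anchor when it is put back. The three conditions of~\cite{GP12} then unfold from one equation, which says that the subtree spanned by $S$ uses a closed neighborhood in each label other than that of the anchor. The same equation bounds the size of the subtree and locates an anchor: it suffices to try a deepest node at which the equation fails.

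Several ingredients are borrowed. The trees, the splitting of a node to receive $x$, the marking procedure with its linear size bound, and the deletion routine are adapted from~\cite{GP12}; we prove all that we need about them. In the language of~\cite{GPTC14}, an anchor is a node whose marker vertices are all perfect or empty, a slight relaxation of their \emph{hybrid} nodes. The effect on the tree of adding a twin or a pendant vertex is described in~\cite{GP12} and in~\cite{CNN26}. Computing a candidate and checking it afterwards is the paradigm of~\cite{DHP01}. Our contribution is the inductive proof and the simpler test. We do not revisit the results of~\cite{GP12} on edge modifications, cographs or $3$-leaf powers.

The table compares the two arguments.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
 & in \cite{GP12} & here\\
\hline
background used & theorems of Cunningham & theorem of\\
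 & and Hammer--Maffray & Bandelt--Mulder\\
\hline
necessity & cases in the reduction of a tree & one induction step\\
\hline
place of insertion & a node or a tree-edge & a node\\
\hline
test & compatible local orientations & one candidate node\\
\hline
\end{tabular}
\end{center}

\section{Clique-star trees and pruning pairs}

Graphs are finite and simple. We write $G+(x,S)$ for the graph $G$ with a new vertex $x$ of neighborhood $S$. A graph is \emph{distance hereditary} (DH) if its connected induced subgraphs preserve distances; induced subgraphs of DH graphs are therefore DH. The edges of a tree are called \emph{tree-edges}, and its non-leaf vertices \emph{nodes}. For a set $S$ of leaves of a tree $T$, the smallest subtree containing $S$ is denoted by $T(S)$.

Let $y\neq z$ be vertices of a graph. We say that $y$ is \emph{pendant on} $z$ if $N(y)=\{z\}$, and a \emph{twin} of $z$ if $N(y)\setminus\{z\}=N(z)\setminus\{y\}$. In either case $(y,z)$ is a \emph{pruning pair}.

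\begin{theorem}[Bandelt and Mulder \cite{BM86}]\label{th:BM}
A graph with at least two vertices is connected and DH if and only if it is obtained from $K_2$ by repeatedly adding a pendant vertex or a twin.
\end{theorem}

\subsection{Clique-star trees}

\begin{definition}[\cite{GP12}]
A \emph{clique-star tree} is a tree $T$ with at least one node, in which each node $v$ has degree at least $3$ and is labelled by a clique or a star $G_v$ whose vertices are the tree-edges at $v$. A path of $T$ is \emph{open} if any two consecutive tree-edges on it are adjacent in the label of their common node. The graph $\Gr(T)$ has the leaves of $T$ as vertices, two of them being adjacent when the path between them is open. We call $T$ a tree \emph{of} $\Gr(T)$.
\end{definition}

We speak of a node as being a clique or a star. The \emph{centre} of a star node is thus one of its tree-edges. The closed neighborhood of a tree-edge $e$ in $G_v$ is
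\begin{equation}\label{eq:nbhd}
N_v[e]=\begin{cases}
\text{all tree-edges at }v & \text{if $v$ is a clique, or a star with centre $e$,}\\
\{e,c\} & \text{if $v$ is a star with centre $c\neq e$.}
\end{cases}
\end{equation}
In particular, \emph{an open path ending at a node can always be prolonged to an open path ending at a leaf}.

Let $e$ be a tree-edge at a node $u$. The \emph{branch} at $u$ along $e$ is the set of leaves whose path from $u$ starts with $e$. Its \emph{frontier} $F(u,e)$ is the non-empty set of those leaves for which this path is open. Taking $t\in F(u,f)$, with $f$ adjacent to $e$ in $G_u$, we see that
\begin{equation}\label{eq:trace}
\text{the frontier of a branch $B$ equals $N(t)\cap B$ for some vertex $t\notin B$ of $\Gr(T)$.}
\end{equation}

A tree-edge $e$ between two nodes is \emph{joinable} if both are cliques, or if both are stars and $e$ is the centre of exactly one of them. To \emph{join} is to contract $e$. The merged node is a clique in the first case, and in the second a star that keeps the centre different from $e$. This changes neither $\Gr(T)$ nor the joinability of the other tree-edges. A tree with no joinable tree-edge is \emph{reduced}.

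Some operations below create a node of degree $2$ labelled by $K_2$. We \emph{suppress} it by merging its two tree-edges into one. For instance, suppose that $T$ has at least four leaves, and that the tree-edge at a leaf $y$ is not a centre. Remove this tree-edge from the tree and from the label of its node, remove $y$, and suppress the node if its degree has become $2$. The result, denoted by $T-y$, is a clique-star tree of $\Gr(T)-y$.

\subsection{Pruning pairs}

The first two lemmas are standard.

\begin{lemma}\label{lem:pair}
For every leaf $x$ of a clique-star tree $T$, the graph $\Gr(T)$ has a pruning pair $(y,z)$ such that $x\notin\{y,z\}$ and the tree-edge at $y$ is not a centre.
\end{lemma}

\begin{proof}
A node $v$ farthest from $x$ is adjacent to two leaves $y,z$ other than $x$. Name them so that $vy$ is not a centre. If $vz$ is a centre, then $y$ is pendant on $z$. Otherwise $y$ and $z$ are twins.
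\end{proof}

\begin{lemma}\label{lem:exists}
A graph $G$ with at least three vertices is connected and DH if and only if it has a clique-star tree. In that case it has a reduced one.
\end{lemma}

\begin{proof}
We use induction, the case of three vertices being clear. If $G$ has a tree $T$, take $(y,z)$ from Lemma~\ref{lem:pair}. Then $G-y$ has the tree $T-y$, so it is connected and DH, and so is $G$ by Theorem~\ref{th:BM}.

Conversely, Theorem~\ref{th:BM} gives a pruning pair $(y,z)$ with $G-y$ connected and DH. In a tree of $G-y$, subdivide the tree-edge at $z$ by a node $v$ and attach $y$ to $v$. Make $v$ a clique if $y$ is an adjacent twin of $z$, a star with centre $vz$ if $y$ is pendant on $z$, and a star centred at the third tree-edge if $y$ is a non-adjacent twin. This is a tree of $G$, and joining as long as possible makes it reduced.
\end{proof}

Cunningham's theorem~\cite{Cun82}, in the form of \cite[Theorem~2.9]{GP12}, says that a connected graph $G$ with at least three vertices has exactly one reduced tree whose labels are cliques, stars or graphs without a split. This is the \emph{split tree} $ST(G)$, so a reduced clique-star tree of $G$ is $ST(G)$. We need this fact only to give the tree its name: every proof below applies to an arbitrary reduced clique-star tree.

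\begin{lemma}\label{lem:siblings}
Let $T$ be a reduced clique-star tree and $(y,z)$ a pruning pair of $\Gr(T)$. Then $y$ and $z$ are adjacent to the same node, and the tree-edge at $y$ is not a centre.
\end{lemma}

\begin{proof}
Let $\Pi$ be the $y,z$-path, $w$ a node of $\Pi$, and $f$ a tree-edge at $w$ outside $\Pi$. Say that $y$ \emph{exits} at $w$ along $f$ if the $y,w$-path followed by $f$ is open. Equivalently, $y$ has a neighbor in the branch at $w$ along $f$. Define the exits of $z$ likewise. By~\eqref{eq:nbhd}:
\begin{itemize}
\item[$(*)$] if the $y,w$-path is open and $y$ does not exit at $w$, then $w$ is a star whose centre leads towards $z$.
\end{itemize}
Suppose that $\Pi$ has at least two nodes. We find a joinable tree-edge.

If $y$ is pendant on $z$, then $\Pi$ is open and $y$ exits nowhere. By $(*)$, the tree-edge between two consecutive nodes of $\Pi$ is joinable.

If $y$ and $z$ are twins, they have the same exits. Since $\Gr(T)$ is connected and has a third vertex, they do exit, say at $v$ along $f$. By symmetry, assume that the neighbor $w$ of $v$ on the side of $y$ is a node.
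\begin{itemize}
\item If $v$ is a star, its centre is $f$, because $f$ is adjacent in $G_v$ to both tree-edges of $\Pi$. So the $z,w$-path is not open, and neither twin exits at $w$. By $(*)$, $w$ is a star with centre $wv$, which is therefore joinable.
\item If $v$ is a clique, the paths from $y$ and from $z$ to $w$ are both open. If $w$ were a star, its centre would lie on $\Pi$, as the $y,v$-path is open, and exactly one twin would exit at $w$. So $w$ is a clique and $wv$ is joinable.
\end{itemize}
Hence $\Pi$ has a single node. If the tree-edge at $y$ were its centre, then $y$ would have a neighbor in a third branch and $z$ would not, contradicting $N(y)\subseteq N(z)\cup\{z\}$.
\end{proof}

\section{Incremental characterization}

From now on, $G$ is a connected DH graph with at least three vertices, $T$ is a reduced clique-star tree of $G$, and $S$ is a non-empty set of vertices of $G$.

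\subsection{Anchors}

\begin{definition}
A node $u$ of $T$ is an \emph{anchor} for $S$ if $S$ is a union of frontiers at $u$. In other words, each branch at $u$ either misses $S$ or meets it exactly in its frontier.
\end{definition}

\begin{theorem}[Anchor characterization]\label{th:anchor}
The graph $H=G+(x,S)$ is DH if and only if $T$ has an anchor for $S$.
\end{theorem}

\begin{proof}
$(\Rightarrow)$ We use induction on the number of leaves. If $T$ has only one node, its branches are single leaves and it is an anchor. Otherwise $T$ has at least four leaves. By Lemmas~\ref{lem:exists} and~\ref{lem:pair}, $H$ has a pruning pair $(y,z)$ avoiding $x$, and this is also a pruning pair of $G$. By Lemma~\ref{lem:siblings}, $y$ and $z$ are adjacent to the same node of $T$, and $T-y$ is defined. It is reduced, since the only tree-edge it can gain ends at the leaf $z$. In $H$, the definition of a pruning pair gives, for vertices other than $y$ and $z$:
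\begin{itemize}
\item[$(**)$] a vertex not adjacent to $z$ is not adjacent to $y$, and two vertices adjacent to $z$ are both adjacent or both non-adjacent to $y$.
\end{itemize}
In particular $S\setminus\{y\}\ne\emptyset$. As $H-y$ is DH, the tree $T-y$ has an anchor $u$ for $S\setminus\{y\}$.

We claim that $u$ is an anchor for $S$ in $T$. A branch at $u$ that avoids $y$ is unchanged in $T-y$, and a branch equal to $\{y\}$ is its own frontier. Any other branch $B$ contains both $y$ and $z$. By~\eqref{eq:trace}, its frontier is $N(t)\cap B$ with $t\notin B$. By the choice of $u$, either $x$ has no neighbor in $B\setminus\{y\}$, or $x$ and $t$ have the same neighbors there. By $(**)$, the same holds in $B$.

\smallskip
$(\Leftarrow)$ Let $S=\bigcup_{e\in A}F(u,e)$. By Lemma~\ref{lem:exists}, it suffices to build a clique-star tree of $H$. If $u$ is a star, call its centre $c$ and put $P=A\setminus\{c\}$. If $u$ is a clique, put $P=A$. Let $Q$ be the set of the other tree-edges at $u$.

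If $Q=\emptyset$, then $u$ is a clique and $A$ contains all its tree-edges. If $P=\emptyset$, then $u$ is a star and $A=\{c\}$. In both cases, attach $x$ to $u$, keeping the type of $u$ and its centre if it has one.

Otherwise replace $u$ by a path of three nodes $u_P,w,u_Q$. Attach the tree-edges of $P$ to $u_P$, those of $Q$ to $u_Q$, and the leaf $x$ to $w$. Label the nodes as follows.
\begin{center}
\begin{tabular}{|l||l|l|l|}
\hline
$u$ & $u_P$ & $w$ & $u_Q$\\
\hline
clique & clique & star, centre $u_Pw$ & clique\\
star, $c\notin A$ & star, centre $u_Pw$ & star, centre $u_Pw$ & star, centre $c$\\
star, $c\in A$ & star, centre $u_Pw$ & clique & star, centre $c$\\
\hline
\end{tabular}
\end{center}
Adjacencies within $P$ and within $Q$ are those of $G_u$. Open paths link each member of $P$ to all of $Q$ in the first row, and to $c$ alone in the other two, again as in $G_u$. Open paths from $x$ enter all of $P$. They enter $Q$ only in the last row, and then only along $c$. So $G$ is preserved and $x$ has neighborhood $S$. Finally, suppress $u_P$ or $u_Q$ if its degree is $2$.
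\end{proof}

\subsection{Local form of the characterization}

Assume $|S|>1$. For a node $v$ of $T(S)$, let $A_v$ be the set of tree-edges of $T(S)$ at $v$. Let $t$ be another node or a tree-edge of $T(S)$. We denote by $e(v,t)\in A_v$ the tree-edge leading from $v$ towards $t$, which is $t$ itself if $t$ is a tree-edge at $v$. We say that $v$ \emph{agrees with} $t$ if
\[
A_v=N_v[e(v,t)].
\]

\begin{lemma}\label{lem:local}
If $S$ has an anchor, then it has one in $T(S)$. A node $u$ of $T(S)$ is an anchor if and only if every other node of $T(S)$ agrees with $u$.
\end{lemma}

\begin{proof}
If an anchor $u$ lies outside $T(S)$, then $S$ is a single frontier $F(u,e)$. The other end $u'$ of $e$ is a node, since $|S|>1$, and $S$ is the union of the $F(u',f)$ with $f$ adjacent to $e$ in $G_{u'}$. So $u'$ is an anchor closer to $T(S)$.

Now let $u$ be a node of $T(S)$, and let $O$ be the union of the open paths that leave $u$ along $A_u$. Since open paths can be prolonged, $O$ is the subtree spanned by $\bigcup_{e\in A_u}F(u,e)$. Thus $u$ is an anchor if and only if $O=T(S)$. The two subtrees have the same tree-edges at $u$, and at any other node $v$ of $O$ the tree-edges of $O$ form $N_v[e(v,u)]$. Moving away from $u$, we see that the subtrees coincide exactly when all other nodes of $T(S)$ agree with $u$.
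\end{proof}

We can now recover the original statement. Following~\cite{GP12}, a node $v$ of $T(S)$ is \emph{fully accessible} if $A_v$ contains all the tree-edges at $v$. It is \emph{singly accessible} if it is a star and $A_v$ consists of the centre and one other tree-edge. It is \emph{partially accessible} in all other cases. A star $v$ is \emph{oriented towards} $t$ if its centre is $e(v,t)$.

\begin{theorem}[Vertex incremental characterization, {\cite[Theorem~3.4]{GP12}}]\label{th:GP}
Let $G$ be a connected DH graph with split tree $T$, and let $|S|>1$. Then $G+(x,S)$ is DH if and only if the following hold in $T(S)$:
\begin{enumerate}
\item there is at most one partially accessible node;
\item each clique node is fully or partially accessible;
\item if $u$ is a partially accessible node, then among the other star nodes, those oriented towards $u$ are exactly the fully accessible ones; if there is no such node, then for some tree-edge $e$ of $T(S)$, the star nodes oriented towards $e$ are exactly the fully accessible ones.
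\end{enumerate}
\end{theorem}

\begin{proof}
Condition 2 always holds. By~\eqref{eq:nbhd}, a clique agrees with $t$ if and only if it is fully accessible. A star agrees with $t$ if and only if it is either fully accessible and oriented towards $t$, or singly accessible and not oriented towards $t$. So the conditions say that in $T(S)$, either some partially accessible node has all other nodes agreeing with it, or some tree-edge has all nodes agreeing with it.

By Lemma~\ref{lem:local}, that node, or a non-leaf end of that tree-edge, is an anchor. Conversely, let $u$ be an anchor in $T(S)$. If $u$ is partially accessible, the first alternative holds. If not, then $A_u=N_u[e]$ for some $e\in A_u$, and all nodes agree with $e$. Theorem~\ref{th:anchor} completes the proof.
\end{proof}

\begin{corollary}\label{cor:size}
If $G+(x,S)$ is DH and $|S|>1$, then $T(S)$ has at most $4|S|-2$ vertices.
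\end{corollary}

\begin{proof}
Root $T(S)$ at an anchor, and call a node \emph{thin} if it has exactly one child. The root is not thin. By Lemma~\ref{lem:local} and~\eqref{eq:nbhd}, a thin node is a star whose centre leads to its child. That child is not thin, since $T$ is reduced. So at most half of the vertices are thin. A rooted tree with $|S|$ leaves has at most $2|S|-1$ other vertices.
\end{proof}

\section{Vertex fully dynamic recognition}

We now maintain $T$ under vertex modifications. Operations involving a graph with fewer than three vertices take constant time and are handled directly.

\paragraph{Data structure.}
The tree is rooted at an arbitrary node. Each tree-edge stores its two ends, and each vertex other than the root stores the tree-edge to its parent. A node also stores its degree, its type, its centre if it is a star, and a doubly linked list of its tree-edges. This takes $O(|V(G)|)$ space. Moving one end of a tree-edge, or suppressing a node, takes constant time. A join takes time proportional to the smaller of the two degrees, by moving the tree-edges of the smaller node to the larger. In these operations, and when a node is replaced by a path, the parent information changes only at the nodes involved and at the two neighbors of a suppressed node. If the root disappears, one of these nodes becomes the root.

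\subsection{Vertex insertion}

If $S=\{y\}$, the node adjacent to $y$ is an anchor and we go straight to the update. Assume now that $|S|>1$, and let $r$ be the node of $T(S)$ closest to the root.

\paragraph{Computing $T(S)$.}
Mark the leaves of $S$ and put them in a first-in first-out queue. While the queue has at least two elements, remove the first one, $v$. If $v$ is the root, put it back at the end. Otherwise mark the tree-edge from $v$ to its parent and, if the parent is unmarked, mark it and append it to the queue.

The queue always holds the top vertex of each component of the marked forest. At the end, this forest is therefore $T(S)$ together with a path going up from $r$, which we trim off. At any time, at most one element of the queue lies at or above $r$, and two consecutive iterations cannot both remove such an element. Every other iteration marks a new tree-edge of $T(S)$. By Corollary~\ref{cor:size}, there are fewer than $8|S|$ iterations if $G+(x,S)$ is DH. So we reject as soon as this number is reached. In either case the cost is $O(|S|)$.

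\paragraph{Finding an anchor.}
Call a node $v\neq r$ of $T(S)$ \emph{bad} if it does not agree with $r$. Let $b$ be a bad node farthest from $r$, or let $b=r$ if there is none.

\begin{lemma}\label{lem:candidate}
If $S$ has an anchor, then $b$ is one.
\end{lemma}

\begin{proof}
Let $u$ be an anchor in $T(S)$. A node $v$ outside the $r,u$-path has $e(v,r)=e(v,u)$, so it is not bad. Hence $b$ lies on this path. Let $v\neq b$ be a node of $T(S)$. If $v$ is on the $b,u$-path, then $e(v,b)=e(v,r)$, and $v$ is not bad by the choice of $b$. Otherwise $e(v,b)=e(v,u)$, and $v$ agrees with $u$. In both cases $v$ agrees with $b$, and Lemma~\ref{lem:local} applies.
\end{proof}

By~\eqref{eq:nbhd}, agreement can be tested in constant time once we know $|A_v|$ and, for a star, whether its centre is in $A_v$. One traversal of $T(S)$ finds $b$. A second one checks that all other nodes agree with $b$, and we reject if this fails.

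\paragraph{Updating the tree.}
Apply the construction in the proof of Theorem~\ref{th:anchor} to the anchor $u$ that was found. We reuse $u$ as $u_Q$, so only the $|P|\leq|S|$ tree-edges of $P$ are moved. No old tree-edge becomes joinable, and the table shows that $u_Pw$ and $wu_Q$ are not joinable. As $u$ had degree at least $3$, at most one of $u_P,u_Q$ is suppressed. The tree-edge created by this suppression is the only one that may need a join. That join takes constant time, because $w$ has degree $3$.

\medskip
After the marks are erased, we have proved the following.

\begin{theorem}[Vertex insertion, {\cite[Theorem~4.1]{GP12}}]\label{th:insert}
Given the split tree of a connected DH graph $G$ and a non-empty set $S$ of its vertices, one can decide in time $O(|S|)$ whether $G+(x,S)$ is DH and, if it is, compute its split tree within the same bound.
\end{theorem}

Inserting the vertices of each component in breadth-first order thus recognizes DH graphs in linear time.

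\subsection{Vertex deletion}

\begin{lemma}[Vertex deletion, {\cite[Lemma~4.4]{GP12}}]\label{lem:delete}
Given the split tree of a connected DH graph $G$ and a vertex $x$ of degree $d$, one can decide in time $O(d)$ whether $G-x$ is connected and, if it is, compute its split tree within the same bound.
\end{lemma}

\begin{proof}
Let $v$ be the node adjacent to $x$. If $vx$ is a centre, no open path links two other branches at $v$, so $G-x$ is disconnected. Otherwise $T-x$ is a tree of $G-x$, which is therefore connected, and we obtain it in constant time. It is reduced unless $v$ is suppressed and the new tree-edge is joinable. In that case we perform the join, and it remains to find an end $w$ of this tree-edge with degree at most $d+1$.

If $v$ is a star, let $w$ be the other end of its centre. As $T$ is reduced, $w$ is a clique or a star with centre $wv$. If $v$ is a clique, joinability gives an end $w$ with this same property. In both cases the path $x,v,w$ is open and stays open along every other tree-edge at $w$. So $x$ has neighbors in $\deg(w)-1$ different branches at $w$, and $\deg(w)\leq d+1$.
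\end{proof}

Theorem~\ref{th:insert} and Lemma~\ref{lem:delete} together give the dynamic algorithm.

\begin{theorem}[{\cite[Theorem~4.5]{GP12}}]
Connected distance hereditary graphs can be recognized, and their split tree maintained, under vertex insertions and deletions, in worst-case time $O(d)$ for an operation on a vertex of degree $d$.
\end{theorem}

\end{document}
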